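\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\nmdim}{\operatorname{mdim}^{\mathrm{nv}}}
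\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Naive mean dimension of amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean dimension, Naive mean dimension, Infimum rule, F{\o}lner sets}
\subjclass[2020]{37B02, 37B40, 43A07, 54F45, 51F30}

\begin{abstract}
We prove that naive mean dimension coincides with mean dimension for every action of a countable amenable group on a compact metrizable space. Thus mean dimension obeys the infimum rule and can be defined without reference to F{\o}lner sets. More generally, we compute the mean dimension along an arbitrary sequence of finite sets, obtaining an analogue of the Krug--Newton formula for sequence entropy. For a single open cover the infimum rule fails, and we determine the asymptotically sharp logarithmic loss. Finally, we show that among amenable metric spaces of bounded geometry, an abstract form of the infimum rule characterizes ubiquitous amenability.
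\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean dimension was introduced by Gromov \cite{Gromov} and developed by Lindenstrauss and Weiss \cite{LW} to count the real parameters per unit of time in a dynamical system. Like entropy, it was first defined for actions of amenable groups. One measures the complexity of the system over a finite subset $F$ of the group, divides by $|F|$, and lets $F$ become more and more invariant. The limit exists by the Ornstein--Weiss lemma \cite{OW,LW}. The theory was later extended to sofic groups by Li \cite{Li}.

For entropy, the F{\o}lner sets can be removed from this procedure. Downarowicz, Frej and Romagnoli \cite{DFR} showed that one obtains the same invariant if the limit is replaced by an infimum over \emph{all} nonempty finite subsets of the group, a principle they called the \emph{infimum rule}. The resulting formula makes sense for any group and defines \emph{naive entropy} \cite{Bowen,Burton}. The infimum rule is what makes naive entropy an extension of the classical invariant.

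Liang and Yan \cite{LY} studied the corresponding notion of \emph{naive mean dimension}. For an action of a countable group $\Gamma$ on a compact metrizable space $X$, it is given by
\[
\nmdim(X)=\sup_{\CU}\ \inf_{F}\ \frac{\CD(\CU^{F})}{|F|},
\]
where $\CU$ ranges over the finite open covers of $X$, $F$ ranges over the nonempty finite subsets of $\Gamma$, and $\CD(\CU^F)$ is the least order of an open refinement of $\bigvee_{s\in F}s^{-1}\CU$. They proved that it bounds sofic mean dimension from above when $\Gamma$ is nonamenable, and they treated algebraic actions by means of module theory. For amenable groups, the inequality $\nmdim(X)\leq\mdim(X)$ is immediate. Whether equality holds, that is, whether naive mean dimension extends mean dimension at all, has to our knowledge remained open.

The argument for entropy does not carry over. It rests on Shearer's inequality for Shannon entropy and reaches topological entropy through the variational principle. The function $F\mapsto\CD(\CU^F)$ is subadditive but, as we shall see, it can violate Shearer's inequality by an arbitrarily large factor. Subadditivity does not suffice for a direct covering argument either, because the translates of a finite set may cover the group very inefficiently.

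Our approach is to change the finite set rather than to cover by it. Replacing $\CU$ by $\CU^{A}$ replaces every $F$ by $AF$. We use a single finite set $A$ for which \emph{all} the sets $AF$ are F{\o}lner, however sparse $F$ may be. The Ornstein--Weiss lemma then applies to all of them at once. The fact that arbitrary finite sets can be enlarged to F{\o}lner sets within a bounded distance was proved by Ma and Wu \cite[Proposition~3.8 and Theorem~D]{MW} for ubiquitously amenable metric spaces and their groupoid counterparts. In a group, the product form $AF$ is supplied by Petridis's lemma from additive combinatorics \cite{Petridis}.

We now state the results. The first answers the question above, with no assumption on the action.

\begin{mainthm}[Theorem~\ref{thm:naive}]\label{thm:A}
For every action of a countable amenable group on a nonempty compact metrizable space $X$, one has $\nmdim(X)=\mdim(X)$.
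\end{mainthm}

The same method determines the growth of dimension along any sequence $\bF=(F_n)$ of nonempty finite subsets of $\Gamma$. Put
\[
\mdim_{\bF}(X)=\sup_{\CU}\limsup_{n\to\infty}\frac{\CD(\CU^{F_n})}{|F_n|}
\quad\text{and}\quad
\theta(\bF)=\sup_{K}\limsup_{n\to\infty}\frac{|KF_n|}{|F_n|},
\]
where $K$ ranges over the nonempty finite subsets of $\Gamma$.

\begin{mainthm}[Theorem~\ref{thm:sequence}]\label{thm:B}
In the setting of Theorem~\ref{thm:A}, every sequence $\bF$ satisfies
\[
\mdim_{\bF}(X)=\theta(\bF)\cdot\mdim(X),
\]
unless $\theta(\bF)=\infty$ and $\mdim(X)=0$.
\end{mainthm}

The exception is necessary (see Example~\ref{exa:exception}). The model for this formula is the theorem of Krug and Newton \cite{KN} on the sequence entropy of a measure-preserving transformation; see also Goodman \cite{Goodman} for topological sequence entropy.

The supremum over covers plays an essential role in Theorem~\ref{thm:A}. Write $\nmdim(\CU)$ and $\mdim(\CU)$ for the infimum and for the Ornstein--Weiss limit of $\CD(\CU^F)/|F|$.

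\begin{mainthm}[Theorem~\ref{thm:single}]\label{thm:C}
In the setting of Theorem~\ref{thm:A}, every finite open cover $\CU$ satisfies
\[
\mdim(\CU)\leq\nmdim(\CU)\left(1+\log\frac{\CD(\CU)}{\nmdim(\CU)}\right),
\]
where the right-hand side is read as $0$ if $\nmdim(\CU)=0$. This is asymptotically sharp: the shift on $[-1,1]^{\Z}$ has covers $\CU_k$ with
\[
\CD(\CU_k)=1,\qquad\nmdim(\CU_k)=\frac1k,\qquad\mdim(\CU_k)=(1+o(1))\frac{\log k}{k}.
\]
\end{mainthm}

Lastly, the abstract infimum rule behind Theorem~\ref{thm:A} can be formulated on metric spaces (see Definition~\ref{def:metric-rule}), where we find its exact scope.

\begin{mainthm}[Theorem~\ref{thm:metric}]\label{thm:D}
An amenable, uniformly locally finite extended metric space satisfies the infimum rule if and only if it is ubiquitously amenable.
\end{mainthm}

Section~\ref{sec:prelim} recalls the Ornstein--Weiss lemma and the definition of mean dimension. Section~\ref{sec:subadditive} contains the combinatorial part of the argument, stated for general subadditive functions. In Section~\ref{sec:mdim} we apply it to mean dimension and prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:metric} is devoted to Theorem~\ref{thm:D}.

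\section{Preliminaries}\label{sec:prelim}

We begin by fixing conventions and recording the standard facts that we use. General references are \cite{LW} and \cite{KL}.

\begin{notation}
Unless stated otherwise, $\Gamma$ is a countable amenable group with identity $e$, and $\CF(\Gamma)$ is the collection of its nonempty finite subsets. For $K\in\CF(\Gamma)$ with $e\in K$ and $\delta>0$, a set $F\in\CF(\Gamma)$ is \emph{$(K,\delta)$-invariant} if $|KF|\leq(1+\delta)|F|$. Amenability means that such sets exist for all $K$ and $\delta$. Logarithms are natural.
\end{notation}

\begin{defn}\label{def:OW}
A function $\varphi$ from the finite subsets of $\Gamma$ to $[0,\infty)$ with $\varphi(\varnothing)=0$ is an \emph{Ornstein--Weiss function} if it is
\begin{enumerate}
\item \emph{monotone}: $\varphi(E)\leq\varphi(F)$ whenever $E\subseteq F$;
\item \emph{subadditive}: $\varphi(E\cup F)\leq\varphi(E)+\varphi(F)$ for all $E$ and $F$;
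\item \emph{right-invariant}: $\varphi(Fs)=\varphi(F)$ for all $F$ and all $s\in\Gamma$.
\end{enumerate}
For $K\in\CF(\Gamma)$ we write $\varphi_K(F)=\varphi(KF)$. This is again an Ornstein--Weiss function.
\end{defn}

\begin{thm}[Ornstein--Weiss lemma, {\cite[Theorem~6.1]{LW}}]\label{thm:OW}
For every Ornstein--Weiss function $\varphi$ there is a number $\lambda(\varphi)\in[0,\infty)$ with the following property. For each $\eps>0$ there are $K\in\CF(\Gamma)$ containing $e$ and $\delta>0$ such that every $(K,\delta)$-invariant set $F$ satisfies
\[
\left|\frac{\varphi(F)}{|F|}-\lambda(\varphi)\right|\leq\eps.
\]
\end{thm}

Let $X$ be a nonempty compact metrizable space. The \emph{order} of a finite open cover $\CU$ of $X$ is
\[
\ord(\CU)=\max_{x\in X}|\{U\in\CU:x\in U\}|-1,
\]
and $\CD(\CU)$ is the least order of a finite open cover refining $\CU$. Clearly $\CD(\CU)\leq\CD(\CV)$ if $\CV$ refines $\CU$. By \cite[Corollary~2.5]{LW}, the join $\CU\vee\CV=\{U\cap V:U\in\CU,V\in\CV\}$ satisfies
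\begin{equation}\label{eq:subadd}
\CD(\CU\vee\CV)\leq\CD(\CU)+\CD(\CV).
\end{equation}

Now let $\Gamma$ act on $X$ by homeomorphisms, and put $\CU^F=\bigvee_{s\in F}s^{-1}\CU$. Since $\CU^{Fs}=s^{-1}\CU^F$, the facts above show that $F\mapsto\CD(\CU^F)$ is an Ornstein--Weiss function. The covers $(\CU^K)^F$ and $\CU^{KF}$ refine each other, so
\begin{equation}\label{eq:iterate}
\CD\big((\CU^K)^F\big)=\CD(\CU^{KF})\quad\text{for all }K,F\in\CF(\Gamma).
\end{equation}

\begin{defn}
Let $\mdim(\CU)$ be the limit given by Theorem~\ref{thm:OW} for $F\mapsto\CD(\CU^F)$, and let
\[
\nmdim(\CU)=\inf_{F\in\CF(\Gamma)}\frac{\CD(\CU^F)}{|F|}.
\]
The \emph{mean dimension} $\mdim(X)$ and the \emph{naive mean dimension} $\nmdim(X)$ are the suprema of these quantities over all finite open covers $\CU$ of $X$.
\end{defn}

\section{Subadditive functions on amenable groups}\label{sec:subadditive}

The aim of this section is a form of the Ornstein--Weiss lemma that applies to all finite sets simultaneously. We start from the following lemma of Petridis, whose short proof we reproduce.

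\begin{lem}[{\cite{Petridis}}]\label{lem:Petridis}
Let $K,A\in\CF(\Gamma)$ and $\rho=|KA|/|A|$. Suppose that $|KZ|\geq\rho|Z|$ for every $Z\subseteq A$. Then $|KAF|\leq\rho|AF|$ for every finite set $F\subseteq\Gamma$.
\end{lem}

\begin{proof}
We induct on $|F|$, the case $F=\varnothing$ being trivial. Assume the inequality for $F$, and let $F'=F\cup\{s\}$. Put $Z=\{a\in A:as\in AF\}$, so that
\[
|AF'|=|AF|+|A|-|Z|.
\]
Since $KZs$ is contained in both $KAF$ and $KAs$, we get
\[
|KAF'|\leq|KAF|+|KA|-|KZ|\leq\rho\big(|AF|+|A|-|Z|\big)=\rho|AF'|.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:enlarge}
Let $K\in\CF(\Gamma)$ contain $e$, and let $\delta>0$. There is $A\in\CF(\Gamma)$ containing $e$ such that $AF$ is $(K,\delta)$-invariant for every $F\in\CF(\Gamma)$.
\end{cor}

\begin{proof}
Take a $(K,\delta)$-invariant set, and among its nonempty subsets choose $A$ minimizing $|KA|/|A|$. Then $A$ satisfies the hypothesis of Lemma~\ref{lem:Petridis} with $\rho\leq1+\delta$. This remains true after a right translation, so we may assume $e\in A$. Now apply the lemma.
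\end{proof}

Consequently, after one fixed thickening, every Ornstein--Weiss function is uniformly close to a multiple of the counting function.

\begin{prop}\label{prop:uniform}
Let $\varphi$ be an Ornstein--Weiss function and $\eps>0$. There is $A\in\CF(\Gamma)$ containing $e$ such that
\[
(\lambda(\varphi)-\eps)|AF|\leq\varphi(AF)\leq(\lambda(\varphi)+\eps)|AF|
\quad\text{for every }F\in\CF(\Gamma).
\]
\end{prop}

\begin{proof}
Apply Corollary~\ref{cor:enlarge} to the pair $(K,\delta)$ provided by Theorem~\ref{thm:OW}.
\end{proof}

Dynamical invariants arise as suprema over families of Ornstein--Weiss functions, and these families absorb the thickening.

\begin{defn}
A nonempty family $\Phi$ of Ornstein--Weiss functions is \emph{saturated} if $\varphi_K\in\Phi$ whenever $\varphi\in\Phi$ and $K\in\CF(\Gamma)$. We write $\lambda(\Phi)=\sup_{\varphi\in\Phi}\lambda(\varphi)\in[0,\infty]$.
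\end{defn}

\begin{thm}\label{thm:abstract}
Let $\Phi$ be a saturated family.
\begin{enumerate}
\item One has
\[
\sup_{\varphi\in\Phi}\ \inf_{F\in\CF(\Gamma)}\frac{\varphi(F)}{|F|}=\lambda(\Phi).
\]
\item Let $\bF=(F_n)$ be a sequence in $\CF(\Gamma)$. Unless $\theta(\bF)=\infty$ and $\lambda(\Phi)=0$, one has
\[
\sup_{\varphi\in\Phi}\ \limsup_{n\to\infty}\frac{\varphi(F_n)}{|F_n|}=\theta(\bF)\cdot\lambda(\Phi).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first prove the two inequalities ``$\geq$''. They are trivial if $\lambda(\Phi)=0$. Otherwise, take $\varphi\in\Phi$ with $\lambda(\varphi)>0$ and $0<\eps<\lambda(\varphi)$, and let $A$ be as in Proposition~\ref{prop:uniform}. For all $K,F\in\CF(\Gamma)$ we have
\begin{equation}\label{eq:lower}
\varphi_{AK}(F)=\varphi(AKF)\geq(\lambda(\varphi)-\eps)|AKF|\geq(\lambda(\varphi)-\eps)|KF|,
\end{equation}
and $\varphi_{AK}\in\Phi$. Taking $K=\{e\}$ shows that the left-hand side of (1) is at least $\lambda(\varphi)-\eps$. Taking $F=F_n$ shows that the left-hand side of (2) is at least
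\[
(\lambda(\varphi)-\eps)\limsup_{n\to\infty}\frac{|KF_n|}{|F_n|}.
\]
It remains to take the supremum over $K$, $\eps$ and $\varphi$.

The inequality ``$\leq$'' in (1) holds because $\inf_F\varphi(F)/|F|\leq\lambda(\varphi)$ for every $\varphi$. For ``$\leq$'' in (2) we may assume $\theta(\bF)<\infty$, since otherwise the right-hand side is infinite. Let $\varphi\in\Phi$ and $\eps>0$, and again take $A$ from Proposition~\ref{prop:uniform}. As $e\in A$, monotonicity gives
\[
\varphi(F_n)\leq\varphi(AF_n)\leq(\lambda(\varphi)+\eps)|AF_n|.
\]
Hence $\limsup_n\varphi(F_n)/|F_n|\leq(\lambda(\varphi)+\eps)\theta(\bF)$, and we let $\eps\to0$.
\end{proof}

For a single function, no thickening is available. The following substitute uses the classical device of covering most points by random translates and the remaining points one at a time (cf.\ \cite{Rogers}).

\begin{prop}\label{prop:log}
Let $\varphi$ be an Ornstein--Weiss function, $c=\varphi(\{e\})$ and $m=\inf_{F\in\CF(\Gamma)}\varphi(F)/|F|$. Then
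\[
\lambda(\varphi)\leq m\left(1+\log\frac cm\right),
\]
where the right-hand side is read as $0$ if $m=0$.
\end{prop}

\begin{proof}
If $c=0$ then $\varphi=0$, so assume $c>0$. Fix $F\in\CF(\Gamma)$ and put $d=\varphi(F)/|F|$. Monotonicity and subadditivity give $c/|F|\leq d\leq c$. Thus $t=\log(c/d)$ lies in $[0,|F|]$.

Given $W\in\CF(\Gamma)$, form a random subset $C$ of $F^{-1}W$ by including each element independently with probability $t/|F|$. A point $w\in W$ lies outside $FC$ exactly when $C\cap F^{-1}w=\varnothing$. This has probability $(1-t/|F|)^{|F|}\leq\exp(-t)=d/c$. For every outcome,
\[
\varphi(W)\leq|C|\,\varphi(F)+c\,|W\setminus FC|.
\]
Taking expectations gives $\varphi(W)\leq td\,|F^{-1}W|+d\,|W|$. Letting $W$ become more and more invariant, we obtain $\lambda(\varphi)\leq d(1+\log(c/d))$. Finally, let $d$ tend to $m$.
\end{proof}

\section{Mean dimension along arbitrary finite sets}\label{sec:mdim}

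Throughout this section, $\Gamma$ acts by homeomorphisms on a nonempty compact metrizable space $X$. By \eqref{eq:iterate}, the family
\[
\Phi_X=\{F\mapsto\CD(\CU^F):\CU\text{ is a finite open cover of }X\}
\]
is saturated, and $\lambda(\Phi_X)=\mdim(X)$ by definition.

\begin{thm}\label{thm:naive}
One has $\nmdim(X)=\mdim(X)$. In particular, for every $c<\mdim(X)$ there is a finite open cover $\CU$ of $X$ such that $\CD(\CU^F)\geq c|F|$ for all $F\in\CF(\Gamma)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:abstract}(1) to $\Phi_X$.
\end{proof}

\begin{thm}\label{thm:sequence}
Let $\bF$ be a sequence in $\CF(\Gamma)$. Then $\mdim_{\bF}(X)=\theta(\bF)\cdot\mdim(X)$, unless $\theta(\bF)=\infty$ and $\mdim(X)=0$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:abstract}(2) to $\Phi_X$.
\end{proof}

\begin{example}
Let $\Gamma=\Z$ and $\alpha\geq1$. For $F_n=\{\lfloor\alpha j\rfloor:1\leq j\leq n\}$ and any interval $K$ with at least $\alpha+1$ elements, we have $|K+F_n|=\alpha n+O(1)$. Hence $\mdim_{\bF}(X)=\alpha\cdot\mdim(X)$. For $F_n=\{j^2:1\leq j\leq n\}$ we have $|K+F_n|/n\to|K|$ for every $K$. So a system of positive mean dimension has infinite mean dimension along the squares.
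\end{example}

Theorem~\ref{thm:naive} also removes the nonamenability hypothesis from the comparison theorem of Liang and Yan.

\begin{cor}
For every action of a countably infinite sofic group on a nonempty compact metrizable space, the sofic mean dimension with respect to any sofic approximation sequence is at most the naive mean dimension.
\end{cor}

\begin{proof}
For nonamenable groups this is proved in \cite{LY}. For infinite amenable groups, sofic mean dimension equals mean dimension by \cite{Li}, and Theorem~\ref{thm:naive} applies.
\end{proof}

Shearer's inequality itself can be recovered, up to an arbitrarily small error, by refining the cover.

\begin{cor}\label{cor:Shearer}
Let $\CU$ be a finite open cover with $\mdim(\CU)>0$, and let $\eps>0$. There is a finite open cover $\CV$ refining $\CU$ with the following property. If $k\geq1$ and each element of $F\in\CF(\Gamma)$ lies in at least $k$ of the sets $F_1,\dots,F_n\in\CF(\Gamma)$, then
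\[
\CD(\CV^F)\leq\frac{1+\eps}{k}\sum_{i=1}^n\CD(\CV^{F_i}).
\]
\end{cor}

\begin{proof}
Write $\lambda=\mdim(\CU)$ and choose $0<\eta<\lambda$ with $\lambda+\eta\leq(1+\eps)(\lambda-\eta)$. Let $A$ be given by Proposition~\ref{prop:uniform} for $F\mapsto\CD(\CU^F)$ and $\eta$, and put $\CV=\CU^A$. Each element of $AF$ lies in at least $k$ of the sets $AF_i$. Therefore
\[
\CD(\CV^F)\leq(\lambda+\eta)|AF|\leq\frac{\lambda+\eta}{k}\sum_{i=1}^n|AF_i|
\leq\frac{\lambda+\eta}{k(\lambda-\eta)}\sum_{i=1}^n\CD(\CV^{F_i}).\qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{thm:abstract} applies to other saturated families as well. For a factor map $\pi\colon X\to Y$, the functions $F\mapsto\max_{y\in Y}\CD(\CU^F|_{\pi^{-1}(y)})$ give relative versions of Theorems~\ref{thm:naive} and~\ref{thm:sequence}. The functions $F\mapsto\log N(\CU^F)$, where $N$ denotes the least cardinality of a subcover, give the infimum rule of \cite{DFR} for topological entropy without the variational principle.
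\end{rem}

\subsection{The case of a single cover}

We next show that refining the cover cannot be avoided. To compute $\CD$ in our examples, we need a version of Lebesgue's covering theorem in which the directions where a set is small may depend on the set. Refinements of Lebesgue's theorem of this kind are studied in \cite{Karasev,Matdinov}. We give a direct proof of the statement we use.

\begin{lem}\label{lem:cube}
Let $J$ be a nonempty finite set, $\tau\geq1$ an integer, and $\CW$ a finite open cover of $[-1,1]^J$. Suppose that for each $W\in\CW$ there is $I_W\subseteq J$ with $|I_W|\geq\tau$ such that, for every $i\in I_W$, the set $W$ is contained in $\{x_i>-1\}$ or in $\{x_i<1\}$. Then $\ord(\CW)\geq\tau$.
\end{lem}

\begin{proof}
For each $W\in\CW$ choose a vector $v_W\in\R^J$ with support $I_W$ such that
\[
v_W(i)>0\ \Longrightarrow\ W\subseteq\{x_i>-1\},\qquad
v_W(i)<0\ \Longrightarrow\ W\subseteq\{x_i<1\}.
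\]
Only the signs are prescribed, so we may take the numbers $v_W(i)$, for $W\in\CW$ and $i\in I_W$, to be algebraically independent over $\mathbb{Q}$.

We claim that $v_{W_1},\dots,v_{W_k}$ are linearly independent whenever $W_1,\dots,W_k$ are distinct and $k\leq\tau$. Indeed, we can successively pick distinct indices $i_j\in I_{W_j}$. The determinant of $(v_{W_j}(i_l))_{j,l}$ is an integer polynomial in the nonzero entries, in which the product of the diagonal entries has coefficient $1$. It is therefore nonzero.

Let $(p_W)_{W\in\CW}$ be a partition of unity subordinate to $\CW$, and define
\[
f\colon[-1,1]^J\to\R^J,\qquad f(x)=\sum_{W\in\CW}p_W(x)\,v_W.
\]
By the choice of signs, $f(x)_i\geq0$ when $x_i=1$ and $f(x)_i\leq0$ when $x_i=-1$. The Poincar\'e--Miranda theorem says that a continuous map with these boundary conditions has a zero $x$. The vectors $v_W$ with $p_W(x)>0$ are then linearly dependent, so there are at least $\tau+1$ of them. Hence $x$ lies in at least $\tau+1$ members of $\CW$.
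\end{proof}

Let $\Z$ act on $[-1,1]^{\Z}$ by $(sx)_i=x_{i+s}$. Write $\CV_i$ for the cover consisting of the two sets $\{x_i>-1\}$ and $\{x_i<1\}$. For $D\in\CF(\Z)$, consider the \emph{union} of covers
\[
\CU_D=\bigcup_{d\in D}\CV_{-d}.
\]
Its dimension function turns out to be a covering number.

\begin{prop}\label{prop:covering}
For every $F\in\CF(\Z)$,
\[
\CD(\CU_D^F)=\min\{|H|:H\subseteq\Z,\ F\subseteq D+H\}.
\]
\end{prop}

\begin{proof}
Denote the minimum by $\tau$. The cover $\CU_D^F$ is the join, over $s\in F$, of the covers $\bigcup_{i\in s-D}\CV_i$. If $F\subseteq D+H$ with $H$ finite, then $H$ meets $s-D$ for every $s\in F$, so $\bigvee_{i\in H}\CV_i$ refines $\CU_D^F$. By \eqref{eq:subadd}, this gives $\CD(\CU_D^F)\leq\tau$.

Conversely, let $\CW$ be a finite open cover refining $\CU_D^F$, and put $J=F-D$. For $W\in\CW$, let $I_W$ be the set of $i\in J$ such that $W$ is contained in a member of $\CV_i$. Then $I_W$ meets $s-D$ for every $s\in F$. Thus $F\subseteq D+I_W$ and $|I_W|\geq\tau$. Restricting $\CW$ to the cube $[-1,1]^J\times\{0\}^{\Z\setminus J}$ and applying Lemma~\ref{lem:cube}, we get $\ord(\CW)\geq\tau$.
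\end{proof}

Let $\delta(D)$ be the infimum of the densities of the sets $C\subseteq\Z$ that have a density and satisfy $D+C=\Z$. Newman \cite{Newman} proved that
\begin{equation}\label{eq:Newman}
\sup_{|D|=k}\delta(D)=(1+o(1))\frac{\log k}{k}\quad\text{as }k\to\infty.
\end{equation}

\begin{thm}\label{thm:single}
\leavevmode
\begin{enumerate}
\item Every finite open cover $\CU$ of $X$ satisfies
\[
\mdim(\CU)\leq\nmdim(\CU)\left(1+\log\frac{\CD(\CU)}{\nmdim(\CU)}\right),
\]
where the right-hand side is read as $0$ if $\nmdim(\CU)=0$.
\item The shift on $[-1,1]^{\Z}$ has finite open covers $\CU_k$ such that $\CD(\CU_k)=1$, $\nmdim(\CU_k)=1/k$ and $\mdim(\CU_k)=(1+o(1))(\log k)/k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:log} for $F\mapsto\CD(\CU^F)$.

For (2), let $|D|=k$. Proposition~\ref{prop:covering} shows that $\CD(\CU_D)=1$ and that $\CD(\CU_D^F)\geq|F|/k$ for all $F$, with equality for $F=D$. Hence $\nmdim(\CU_D)=1/k$.

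If $H$ is finite and $\{0,\dots,n-1\}\subseteq D+H$, then the periodic set $C=H+n\Z$ satisfies $D+C=\Z$ and has density at most $|H|/n$. By Proposition~\ref{prop:covering} again, $\CD(\CU_D^{\{0,\dots,n-1\}})\geq n\,\delta(D)$. Together with (1), this gives
\[
\delta(D)\leq\mdim(\CU_D)\leq\frac{1+\log k}{k}.
\]
By \eqref{eq:Newman}, we can choose $D_k$ with $|D_k|=k$ and $\delta(D_k)=(1+o(1))(\log k)/k$. Then $\CU_k=\CU_{D_k}$ is as required.
\end{proof}

The translates of $D_k$ cover every integer exactly $k$ times. So Shearer's inequality for $\CU_k$, applied to long intervals, would give $\mdim(\CU_k)\leq1/k$. It therefore fails by a factor of at least $(1+o(1))\log k$, in contrast with Corollary~\ref{cor:Shearer}.

\subsection{The exceptional case}

When $\theta(\bF)=\infty$ and $\mdim(X)=0$, the value of $\mdim_{\bF}(X)$ is not determined. It is zero for the one-point system, and the next example shows that it can be positive.

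\begin{example}\label{exa:exception}
Let $S=\{2^j:j\geq1\}$, and let $X$ consist of those $x\in[-1,1]^{\Z}$ whose support lies in a translate of $S$. Two distinct integers lie in at most one common translate of $S$, and every singleton lies in some translate. It follows that $X$ is closed and shift-invariant.

An interval of $n$ integers contains at most $1+\log_2n$ points of any translate of $S$. So the projection of $X$ to such an interval is a finite union of cubes of dimension at most $1+\log_2n$. Every finite open cover $\CU$ of $X$ is refined by the pullback of an open cover of the projection to some window $\{-r,\dots,r\}$. Hence $\CD(\CU^{\{0,\dots,n-1\}})\leq1+\log_2(n+2r)$, and $\mdim(X)=0$.

On the other hand, let $F_n=\{2,4,\dots,2^n\}$, so that $\theta(\bF)=\infty$. The space $X$ contains the cube $[-1,1]^{F_n}\times\{0\}^{\Z\setminus F_n}$. Lemma~\ref{lem:cube} gives $\CD((\CV_0|_X)^{F_n})\geq n$, and thus $\mdim_{\bF}(X)\geq1$.
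\end{example}

\section{The infimum rule on metric spaces}\label{sec:metric}

In this last section we replace the group by an extended metric space $(V,d)$, in which distances may be infinite. We assume that $V$ is \emph{uniformly locally finite}, meaning that for each $r$ the closed balls $\bar B(v,r)$ have uniformly bounded cardinality. We write $\bar B(F,r)=\bigcup_{v\in F}\bar B(v,r)$.

Call a nonempty finite set $F\subseteq V$ \emph{$(r,\eps)$-invariant} if $|\bar B(F,r)|\leq(1+\eps)|F|$. The space is \emph{amenable} if such sets exist for all $r,\eps>0$ \cite{BW}. It is \emph{ubiquitously amenable} if for all $r,\eps>0$ there is $S$ such that every closed ball of radius $S$ contains one \cite[Definition~3.5 and Proposition~3.6]{MW}. The role of Corollary~\ref{cor:enlarge} is taken over by the following result of Ma and Wu.

\begin{prop}[{\cite[Proposition~3.8]{MW}}]\label{prop:MW}
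Suppose that $V$ is ubiquitously amenable. For all $r,\eps>0$ there is $S\geq0$ such that every nonempty finite set $M\subseteq V$ is contained in an $(r,\eps)$-invariant subset of $\bar B(M,S)$.
\end{prop}

Without a group there is no Ornstein--Weiss lemma, so we compare the infimum with a lower limit.

\begin{defn}\label{def:metric-rule}
Let $V$ be amenable. A function $\varphi$ from the finite subsets of $V$ to $[0,\infty)$ is \emph{admissible} if it is monotone, subadditive, bounded on singletons, and $\varphi(\varnothing)=0$. For such $\varphi$, put
\[
\lambda_-(\varphi)=\sup_{r,\eps>0}\ \inf_{F\ (r,\eps)\text{-invariant}}\frac{\varphi(F)}{|F|},
\qquad
\nu(\varphi)=\sup_{r>0}\ \inf_{0<|F|<\infty}\frac{\varphi(\bar B(F,r))}{|F|}.
\]
We say that $V$ satisfies the \emph{infimum rule} if $\nu(\varphi)=\lambda_-(\varphi)$ for all admissible $\varphi$.
\end{defn}

For example, let $L$ be a compact metrizable space with a finite open cover $\CU$, and let $Y\subseteq L^V$ be a nonempty compact metrizable subspace with coordinate maps $\pi_v\colon Y\to L$. Then $F\mapsto\CD(\bigvee_{v\in F}\pi_v^{-1}\CU)$ is admissible.

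\begin{thm}\label{thm:metric}
An amenable, uniformly locally finite extended metric space $V$ satisfies the infimum rule if and only if it is ubiquitously amenable.
\end{thm}

\begin{proof}
Let $\varphi$ be admissible and $c=\sup_v\varphi(\{v\})$. If $F$ is $(r,\eps)$-invariant, then $\varphi(\bar B(F,r))\leq\varphi(F)+c\eps|F|$. Hence $\nu(\varphi)\leq\lambda_-(\varphi)$ always holds.

Suppose that $V$ is ubiquitously amenable. Fix $r,\eps>0$, let $a$ be the infimum of $\varphi(F)/|F|$ over the $(r,\eps)$-invariant sets, and take $S$ from Proposition~\ref{prop:MW}. For any nonempty finite $M$ there is an $(r,\eps)$-invariant set $F$ with $M\subseteq F\subseteq\bar B(M,S)$, and so
\[
\varphi(\bar B(M,S))\geq\varphi(F)\geq a|F|\geq a|M|.
\]
Thus $\nu(\varphi)\geq a$. Taking the supremum over $r$ and $\eps$ gives $\nu(\varphi)\geq\lambda_-(\varphi)$.

Now suppose that $V$ is not ubiquitously amenable. Then there are $r,\eps>0$ and points $v_n$ such that $\bar B(v_n,n)$ contains no $(r,\eps)$-invariant set. We construct a set $N\subseteq V$ that contains balls of every radius and satisfies
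\begin{equation}\label{eq:expand}
|\bar B(E,r)|\geq(1+\eps)|E|\quad\text{for every finite }E\subseteq N.
\end{equation}
There are two cases.
\begin{itemize}
\item If some point $v$ occurs infinitely often among the $v_n$, let $N=\bigcup_n\bar B(v,n)$. Every finite subset of $N$ lies in some $\bar B(v_n,n)$, which gives \eqref{eq:expand}.
\item Otherwise the sequence $(v_n)$ eventually leaves every finite set. We can then choose $n_1<n_2<\cdots$ so that the balls $B_j=\bar B(v_{n_j},j)$ are at pairwise distance greater than $2r$, and we let $N=\bigcup_jB_j$. Each set $E\cap B_j$ satisfies \eqref{eq:expand} since $j\leq n_j$. These sets have disjoint $r$-neighborhoods, so $E$ satisfies \eqref{eq:expand} as well.
\end{itemize}
The function $\varphi(F)=|F\setminus N|$ is admissible, and $\nu(\varphi)=0$ because $N$ contains balls of every radius. If $F$ is $(r,\eps/2)$-invariant, then \eqref{eq:expand} gives
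\[
(1+\eps)|F\cap N|\leq|\bar B(F,r)|\leq(1+\eps/2)|F|.
\]
Hence $\lambda_-(\varphi)\geq\eps/(2+2\eps)>0$, and the infimum rule fails.
\end{proof}

\end{document}
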